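# Exact Persistent-Current Laws and Flux-Driven Localization in a Quasiperiodic Helical Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the persistent current along a long helical lattice of coupled Aubry–André rings threaded by two magnetic fluxes. For any ring size, hopping amplitudes and potential strength, conduction is decided by the smallest Lyapunov exponent at the Fermi level alone. If this exponent is positive, the current is exponentially small in the number of rings $L$, even when extended states are occupied. At almost every Fermi energy where it vanishes, $L$ times the current approaches a sawtooth along Fibonacci lengths, and the peak-to-peak current is asymptotically at least one level spacing per flux quantum. Both statements hold at fixed particle number and for every phase of the potential. For weakly coupled rings we also obtain explicit asymptotic formulas for the localization threshold and the mobility edges. We then prove that the flux alone can switch the lattice between a metal and an insulator.

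## Introduction

A quasiperiodic potential can produce a metal–insulator transition in one dimension, as the Aubry–André (AA) chain shows [1]. Coupling several chains creates mobility edges [2]. In zigzag and Aharonov–Bohm chains these edges can be moved by a magnetic flux [3,4].

Kohn proposed to distinguish metals from insulators by the response of the ground-state energy to a flux [5]. In a clean ring this response is a sawtooth persistent current of order $1/L$ [6]. The closest rigorous results for aperiodic samples concern a single chain. Bruneau, Jakšić, Last and Pillet, extending work of Last, proved that the Thouless conductance of an energy interval survives as $L\to\infty$ exactly when the interval meets the absolutely continuous spectrum [7]. Avila, Last and Simon proved that the levels of an ergodic chain with open ends are asymptotically equally spaced in that spectrum [8]. These results do not give the ground-state current at a given filling, and they do not treat coexisting open and evanescent channels.

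Yıldız and Tanatar studied a helical stack of AA rings with two fluxes by exact diagonalization [9]. They found extended, mixed and localized regimes, and on a $20\times20$ lattice they saw the currents disappear beyond a threshold. They proposed that this happens once all occupied states are localized. Their flux scans showed no flux-driven transition. A later numerical study treated a related helical chain [10].

Here we analyze the lattice of Ref. [9] in the limit of many rings. Theorems 2 and 3 prove Kohn's criterion for it without any assumption of weak or strong coupling, and give the limiting waveform in the metal. Theorem 1 locates the three regimes when the inter-ring hopping is weak. Together they show that occupied extended states do not suffice to sustain a current, and that a flux-driven transition does occur.

## Model and Approach

The lattice has $L$ rings of $N\ge3$ sites. We take the phases $\theta_p$ of Ref. [9] to have a common value $\theta$. Let $u_p\in\mathbb C^N$ be the amplitudes on ring $p$. After a gauge transformation the single-particle Hamiltonian is

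$$
(Hu)_p=-J_R(u_{p+1}+u_{p-1})+W(\theta+p\omega)u_p,\qquad \omega=2\pi N\beta, \tag{1}
$$

$$
(W(\theta)x)_s=-J(e^{-i\alpha}x_{s+1}+e^{i\alpha}x_{s-1})+\Delta\cos(2\pi\beta s+\theta)\,x_s .
$$

Here $s=1,\dots,N$ is cyclic, $\beta=(\sqrt5-1)/2$, $\alpha=2\pi\phi_P/(N\phi_0)$, and $J_R>0$. We write $H$ for the infinite stack. The torus Hamiltonian $H_L(\varphi)$ is its restriction to $1\le p\le L$ with

$$
u_{p+L}=e^{i\varphi}u_p,\qquad \varphi=-2\pi(\phi_T+\phi_P)/\phi_0 .
$$

Let $\varepsilon_m$ be the eigenvalues of $H_L$. The grand potential, the ground-state energy of $N_f$ fermions and the toroidal current are

$$
\Omega(\mu,\varphi)=\sum_m\min(\varepsilon_m-\mu,0),\qquad E_g=\max_\mu\,[\Omega+\mu N_f],\qquad I_T=-\frac{\partial E_g}{\partial\phi_T}=\frac{2\pi}{\phi_0}\partial_\varphi E_g. \tag{2}
$$

At fixed chemical potential, $\Omega$ replaces $E_g$ in $I_T$. At level crossings the derivatives are one-sided.

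In all proofs $J_R=1$, and $C,c$ are positive constants independent of $L,\theta,\varphi$. Since $N\beta$ is a quadratic irrational, any $m$ consecutive points $\theta+p\omega$ are $c/m$-separated and $C/m$-dense on the circle. If $L$ is a Fibonacci number, then $L\omega=O(1/L)$ modulo $2\pi$.

**Lyapunov exponents.** For a solution of $Hu=zu$, put $\vec u_p=(u_{p+1},u_p)$ and define the transfer matrix by $\vec u_L=M_L(z,\theta)\vec u_0$. Its Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_{2N}$. For real $E$ they come in opposite pairs. We write $\lambda(E)=\lambda_N(E)\ge0$ for the inverse localization length, and $2r(E)$ for the number of zero exponents. The integrated density of states per ring is $\nu(E)$. We use four known results.

* **(A)** At a fixed irrational frequency, every Lyapunov exponent depends continuously on the analytic cocycle, which need not be invertible [11].
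* **(B)** For almost every $(E,\theta)$, the matrix elements of $(H-E-i0)^{-1}$ are finite and the kernel $\operatorname{Im}(H-E-i0)^{-1}$ has rank $2r(E)$. This is the Kotani–Simon theorem on absolutely continuous multiplicity [12], applied to the real symmetric form of $H\oplus\bar H$.
* **(C)** For an analytic $SL(2,\mathbb R)$ cocycle, the exponent on the line $\operatorname{Im}\theta=h$ is even, convex and piecewise linear in $h$, with integer slopes. If it is positive and constant near $h=0$, the cocycle is uniformly hyperbolic [13].
* **(D)** If that exponent vanishes near $h=0$, the cocycle is almost reducible [14]. If also $\omega$ is Diophantine and the rotation number is Diophantine relative to $\omega$, it is analytically conjugate to a constant rotation [15].

Let $\mathcal M$ be the set of energies at which $\lambda=0$, the derivative $\rho=\nu'$ exists and is finite, and (B) holds for almost every $\theta$. It contains Lebesgue-almost every zero of $\lambda$. A filling of $n\in(0,N)$ particles per ring is called *metallic* if $n\in\nu(\mathcal M)$, and *insulating* if $\lambda>0$ on all of $\nu^{-1}(n)$. Up to a null set, the remaining fillings are critical, with $\lambda=0$ and $\rho=\infty$.

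**Wronskian.** Put $[\psi,u]_p=-i(\psi_p^*u_{p+1}-\psi_{p+1}^*u_p)$. Summation by parts gives

$$
[\psi,u]_L-[\psi,u]_0=i\sum_{p=1}^L\big(\psi_p^*(Hu)_p-(H\psi)_p^*u_p\big). \tag{3}
$$

**Concavity.** Spreading the twist evenly over the stack gives $\|\partial_\varphi^2H_L\|\le2/L^2$. Both $E_g$ and $\Omega$ are minima of traces over projections. Hence $LE_g-N\varphi^2$ and $L\Omega-N\varphi^2$ are concave in $\varphi$. By periodicity $LI_T$ is bounded, and

$$
|\partial_\varphi E_g|^2\le \frac{4N}{L}\Big(\max_\varphi E_g-\min_\varphi E_g\Big). \tag{4}
$$

The same inequality holds for $\Omega$.

**Lemma.** *For $z=\mu+iy$ with $y>0$, exactly $N$ eigenvalues $w$ of $M_L(z)$ lie in the unit disc, and all eigenvalues satisfy*

$$
\min(|w|,|w|^{-1})\le e^{-L\operatorname{arsinh}(y/2)}. \tag{5}
$$

*If $\bar\Omega$ denotes the average over $\varphi$ and $L\ge3$, then*

$$
\Omega(\mu,\varphi)-\bar\Omega(\mu)=-\frac1\pi\int_0^\infty\sum_w\log\big|1-(we^{-i\varphi})^{\pm1}\big|\,dy, \tag{6}
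$$

*with the upper sign for $|w|<1$.*

*Proof.* Let $H_L[w]$ have the boundary condition $u_{p+L}=wu_p$. Then [16]
$$\det(M_L-w)=(-w)^N\det(H_L[w]-z).$$
If $|w|=e^{L\eta}$, spreading the twist makes $H_L[w]$ similar to a matrix whose imaginary part has norm at most $2\sinh|\eta|$. This proves (5). In particular no eigenvalue crosses the unit circle, and Rouché's theorem at large $y$ shows that $N$ lie inside.

Next, $\Omega=\frac12\operatorname{tr}(H_L-\mu)-\frac12\sum_m|\varepsilon_m-\mu|$, and the trace does not depend on $\varphi$. Inserting $|x|=\pi^{-1}\int_0^\infty\log(1+x^2/y^2)\,dy$ and the determinant identity gives (6). ∎

## Results and Discussion

### Localization

At fixed $N,J,J_R$, every filling is insulating when $\Delta$ is large. Indeed, the one-step transfer matrix divided by $\Delta$ approaches a diagonal matrix whose nonzero entries are $\cos(2\pi\beta s+\theta)-E/\Delta$. Each entry has mean logarithm at least $-\log2$. By (A), $\lambda\ge\log(\Delta/2J_R)-o(1)$ uniformly for $|E|\le2\Delta$.

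For weak inter-ring hopping we can locate the transition. Suppose $2\phi_P/\phi_0\notin\mathbb Z$. The ring levels $E_k=-2J\cos(2\pi k/N-\alpha)$, $0\le k<N$, are then distinct. For large $J$ the spectrum splits into $N$ subbands, each within $2J_R+\Delta$ of one $E_k$. Define

$$
\Delta_*=2NJ_R\left|\frac{\sin\pi\beta}{\sin\pi N\beta}\right|,\qquad
\sigma_k=\sum_{l\ne k}\frac1{E_l-E_k}\,\frac{\sin^2\pi\beta}{\sin^2\pi\beta-\sin^2(\pi(l-k)/N)} . \tag{7}
$$

**Theorem 1.** *Fix $N$ and such a flux, and keep $\Delta/J_R$ in a compact subset of $(0,\infty)$. If $J_R/J$ is small enough, then $\lambda=\max(0,\Lambda_k)$ on the spectrum in subband $k$, where $\Lambda_k$ is real analytic and*

$$
\Lambda_k(E)=\log(\Delta/\Delta_*)-\sigma_k(E-E_k)+O(J_R^2/J^2). \tag{8}
$$

*The error bound also holds for the derivative in $E/J_R$. Almost every filling with $\Lambda_k<0$ at the Fermi level is metallic.*

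The proof reduces the problem to a $2\times2$ cocycle, as is done for partially hyperbolic strips in Ref. [17]. It then follows Avila's treatment of perturbations of the critical AA chain [13].

*Proof. Step 1: reduction.* Write $E=E_k+\epsilon$. In the ring eigenbasis let $u_p=(x_p,q_p)$, where $x_p$ is the component along mode $k$. Let $\mathcal V$ be the potential matrix, $Q=\operatorname{diag}(E_l-E_k)_{l\ne k}$, and $e_1=(1,0)^T$.

We seek solutions with $q_p=Y(\theta+p\omega)(x_p,x_{p-1})^T$. The pair $(x_p,x_{p-1})$ then evolves by

$$
B=\begin{pmatrix}\mathcal V_{kk}-\epsilon&-1\\1&0\end{pmatrix}+e_1\mathcal V_{k\perp}Y,
$$

and the equation for $q$ becomes

$$
QY=-\mathcal V_{\perp k}e_1^T+(\epsilon-\mathcal V_{\perp\perp})Y+Y(\cdot+\omega)B+Y(\cdot-\omega)B(\cdot-\omega)^{-1}.
$$

Fix a complex strip in $\theta$ and a disc in $\epsilon$. Since $\|Q^{-1}\|=O(1/J)$, this equation defines a contraction on a small ball of bounded holomorphic functions, uniformly in real $\omega$. Its solution is $Y=-Q^{-1}\mathcal V_{\perp k}e_1^T+O(J^{-2})$.

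Now take $\theta,\epsilon$ real. A solution that is Wronskian-orthogonal to this two-dimensional family satisfies $|(x_p,x_{p-1})|\le(C/J)|(q_p,q_{p-1})|$. Its equation gives
$$|q_p|\le(C/J)(|q_{p+1}|+|q_{p-1}|).$$
Unless it is zero, it grows at rate at least $\log J-C$ in one direction. The exponents of $B$ are bounded, so they equal $\pm\lambda(E)$.

On the two-dimensional family, the matrix $\mathsf J_\theta$ of the Wronskian differs from the standard matrix $\mathsf J$ by $O(J^{-2})$. Conjugate $B$ by $(\mathsf J^{-1}\mathsf J_\theta)^{1/2}$ and divide by the square root of its determinant. This changes $B$ holomorphically by $O(J^{-2})$. For real arguments it preserves the exponents and puts $B$ in $SL(2,\mathbb R)$.

*Step 2: the effective potential.* For $Z=\operatorname{diag}(e^{2\pi i\beta s})$, a geometric sum gives

$$
Z_{kl}=d\,\frac{e^{i\pi(l-k)/N}\sin\pi\beta}{\sin\pi(\beta+(l-k)/N)},\qquad d=e^{i\pi(N+1)\beta}\frac{\sin\pi N\beta}{N\sin\pi\beta}.
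$$

Put $V=\frac\Delta2de^{i\theta}$ and $\tilde V=\frac\Delta2\bar de^{-i\theta}$. Up to $O(J^{-2})$, $B$ is the transfer matrix of a chain with potential

$$
\mathcal V_{kk}-\mathcal V_{k\perp}Q^{-1}\mathcal V_{\perp k}=V+\tilde V+\delta V,\qquad \delta V=-\sigma_k(V^2+\tilde V^2)-c_k,
$$

where $c_k=O(1/J)$ is a constant.

*Step 3: the exponent.* Take $\operatorname{Im}\theta=-h$, with $h$ near a large constant $h_0$. Then $|V|=e^h\Delta/\Delta_*$ is large. The unstable direction $(m,1)$ of $B$ is obtained by contraction, and the exponent is the mean of $\log|m|$.

For the potential $V+\tilde V$, we have
$$m(\theta)=V+\tilde V-\epsilon-1/m(\theta-\omega).$$
Thus $m/V=1-\epsilon/V+\cdots$ is a power series in $1/V$, and $\log|m|$ has mean $\log|V|$. Linearizing, the first-order change under $\delta V$ is the real part of the mean of $G\,\delta V$, where

$$
G=\frac1{m(\theta)}+\frac1{m(\theta)^2m(\theta+\omega)}+\dots=V^{-1}+\epsilon V^{-2}+O(V^{-3}).
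$$

Only the constant Fourier term contributes, and it equals $-\sigma_k\epsilon$. The exponent near $h_0$ is therefore $h+\Lambda_k$, with $\Lambda_k$ as in (8). The error is the real part of a holomorphic function of $\epsilon$, so Cauchy's estimate bounds its derivative.

By (C), the exponent equals $\max(\lambda,\Lambda_k+|h|)$ for all $|h|\le h_0$. In particular $\lambda\ge\max(0,\Lambda_k)$. If the inequality is strict, $B$ is uniformly hyperbolic. Every nonzero solution then grows exponentially, at $E$ and at nearby energies, so $E$ is outside the spectrum.

*Step 4: metallic fillings.* Let $\operatorname{rot}(E)$ be the mean rotation angle of $B$ per step. It is monotone in $E$. Indeed, the second iterate of a scalar transfer matrix turns every direction at a uniformly nonzero rate in $E$, and this survives a $C^1$-small perturbation.

At a rational frequency, the only Bloch waves come from $B$. The two waves have Wronskians, and hence group velocities, of opposite signs. Floquet theory then gives
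$$d\nu=|d\operatorname{rot}|/\pi .$$
After averaging over $\theta$, both $\nu$ and $\operatorname{rot}$ are continuous in the frequency. The relation therefore holds at $\omega$ too.

It follows that $\operatorname{rot}$ is Diophantine relative to $\omega$ for almost every filling. If $\Lambda_k<0$ at such a Fermi energy, the exponent vanishes for small $h$. By (D), $B$ is conjugate to a constant rotation. Hence $\operatorname{rot}$ and $\nu$ are Lipschitz at that energy. On a set of such points $\nu$ maps null sets to null sets, so almost all these fillings lie in $\nu(\mathcal M)$. ∎

Theorem 1 gives the three regimes of Ref. [9] at weak inter-ring hopping. The lattice is extended below $\Delta_*$ and localized above it, apart from a window of relative width $O(J_R/J)$. Inside the window, a subband with $\sigma_k\neq0$ has at most one mobility edge, at

$$
E=E_k+\sigma_k^{-1}\log(\Delta/\Delta_*)+O(J_R^2/J).
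$$

### Persistent Current

From now on $N,J,J_R,\Delta$ and $\phi_P$ are arbitrary and fixed.

**Theorem 2.** *Let $n$ be an insulating filling and let $N_f/L\to n$. Then*
$$|I_T|\le Ce^{-cL}$$
*for all $L$, $\theta$ and $\phi_T$. The same holds at any fixed chemical potential with $\lambda(\mu)>0$.*

*Proof.* Choose a compact interval $\mathcal I$ that contains $\nu^{-1}(n)$ in its interior and on which $\lambda>0$. By unique ergodicity, the level counting function per ring converges to $\nu$ uniformly in $\theta,\varphi$. For large $L$ the maximum in (2) is thus attained in $\mathcal I$. By (4), it suffices to show that (6) is exponentially small uniformly for $\mu\in\mathcal I$. We do this by finding one opaque block of rings.

Put $\Gamma_j=\lambda_1+\dots+\lambda_j$. By (A), there are $g,y_0>0$ such that $\Gamma_N-\Gamma_{N\pm1}\ge2g$ for $z\in\mathcal I+i[0,y_0]$. The uniform subadditive bound [18], with continuity and compactness, gives

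$$
\|\wedge^{N\pm1}M_\ell(z,\theta)\|\le Ce^{\ell(\Gamma_{N\pm1}(z)+g)}
$$

for all such $z$ and all $\theta,\ell$.

On the other hand, $\max_\theta\|\wedge^NM_\ell\|\ge e^{\ell\Gamma_N}$, and $\wedge^NM_\ell$ is a trigonometric polynomial of degree at most $N\ell$. By Bernstein's inequality, its norm is at least $\frac12e^{\ell\Gamma_N}$ on an arc of length $1/(N\ell)$. A similar use of the degree appears in Ref. [19].

Any $C\ell$ consecutive orbit points meet this arc. Taking $\ell=\lfloor cL\rfloor$ with $c$ small, we find a block $p_0<p\le p_1=p_0+\ell$ of the torus on which all three bounds hold. Its transfer matrix $M$ has $N$ singular values at least $1/\tau$ and $N$ at most $\tau$, where $\tau=Ce^{-g\ell}$.

Extend the torus periodically to an operator $H^{\rm per}$ on the infinite stack. For an eigenvalue $w$ of $M_L$, let $u\neq0$ solve $H^{\rm per}u=zu$ with $u_{p+L}=wu_p$. Split $u=u'+u''$ into solutions whose data at $p_0$ lie in the contracted and expanded singular subspaces of $M$. Then

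$$
|\vec u\,'_{p_1}|\le\tau|\vec u_{p_0}|,\qquad|\vec u\,''_{p_0}|\le\tau|\vec u_{p_1}|.
$$

Let $\chi$ equal $0$ to the left of the block, $u''$ on it, and $u$ to its right. The sequence $f_p=\chi_p-w\chi_{p-L}$ has finite support and equals $u$ for $p_1<p\le p_0+L$. Therefore

$$
\|f\|\ge c\big(|\vec u_{p_1}|+|w||\vec u_{p_0}|\big),\qquad
\|(H^{\rm per}-z)f\|\le\tau(1+|w|)\big(|\vec u_{p_0}|+|\vec u_{p_1}|\big).
$$

Self-adjointness gives $y\|f\|\le\|(H^{\rm per}-z)f\|$, and hence
$$\min(|w|,|w|^{-1})\le C\tau/y .$$
Use this bound in (6) for $\sqrt\tau\le y\le y_0$, and use (5) for smaller and larger $y$. All three contributions are exponentially small. ∎

For the metal, let $\operatorname{saw}(x)$ be the $2\pi$-periodic function equal to $(x-\pi)/2\pi$ on $(0,2\pi)$.

**Theorem 3.** *Let $\mu\in\mathcal M$, $r=r(\mu)$ and $\rho=\nu'(\mu)$. There are velocities $v_1,\dots,v_{2r}$, with $r$ of each sign, that satisfy*

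$$
|v_j|\le2J_R,\qquad\sum_j|v_j|^{-1}\le2\pi\rho, \tag{9}
$$

*and for which the following hold, uniformly in $\theta$, as $L\to\infty$ through the Fibonacci numbers.*

*(a) At chemical potential $\mu$, there are phases $\kappa_j=\kappa_j(L,\theta)$ such that*

$$
\frac{\phi_0L}{2\pi}I_T-\sum_{j=1}^{2r}|v_j|\operatorname{saw}(\varphi-\kappa_j)\longrightarrow0\quad\text{in }L^1(d\varphi). \tag{10}
$$

*(b) At particle number $N_f=\nu(\mu)L+O(1)$, the functions $\phi_0LI_T/2\pi$ are precompact in $L^1(d\varphi)$. Every limit is piecewise linear, with finitely many downward jumps per period and with slope*
$$D=\frac1{2\pi}\sum_j|v_j| .$$
*Moreover,*

$$
\sup_\varphi I_T-\inf_\varphi I_T\ge\frac{1-o(1)}{\phi_0\,\rho L}. \tag{11}
$$

Here $D$ is Kohn's stiffness and $1/(\rho L)$ is the mean level spacing. No reducibility of the open channels or uniform decay of the evanescent ones is assumed. Step 1 is a multichannel form of the construction of stationary solutions by Deift and Simon [20]. Step 2 borrows the idea of a corrector from homogenization theory [21].

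*Proof. Step 1: open channels.* By (B), the positive kernel $\operatorname{Im}(H-\mu-i0)^{-1}$ has rank $2r$, and its columns solve $Hu=\mu u$. Factor it measurably as $\Psi_p\Psi_{p'}^*$, where the $2r$ columns of $\Psi$ are independent solutions. Such a factorization is unique up to a unitary matrix. Translation covariance therefore gives a measurable unitary $U(\theta)$ with

$$
\Psi_p(\theta)=\Psi_0(\theta+p\omega)U_p(\theta),\qquad U_p=U(\theta+(p-1)\omega)\cdots U(\theta).
$$

By Fatou's lemma, the mean of $\operatorname{tr}\Psi_0^*\Psi_0$ is at most $\pi\rho$.

Call a sequence of $N\times2r$ matrices *stationary* if $X_p(\theta)=X_0(\theta+p\omega)U_p(\theta)$ with $X_0\in L^2$. These sequences form a Hilbert space with the $L^2$ norm of $X_0$. The operator $H$ and the velocity operator $(\mathcal JX)_p=-i(X_{p+1}-X_{p-1})$ are bounded and self-adjoint on it.

Call a matrix function $K$ *covariant* if $K(\theta+\omega)=U(\theta)K(\theta)U(\theta)^*$. Its eigenvalues and singular values are constant almost everywhere. Birkhoff's theorem for the skew product defined by $U$ shows that

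$$
\langle X,X'\rangle=\lim_{L\to\infty}\frac1L\sum_{p=1}^LX_p^*X'_p
$$

exists and is covariant for stationary $X,X'$. Its mean trace is their inner product. Birkhoff's theorem also gives $\|X_p\|^2=o(|p|)$.

The columns of a stationary solution thus lie in the central Oseledets space, which has dimension $2r$. Hence $\Psi$ is a basis of that space, and every stationary solution has the form $\Psi K$ with $K$ covariant.

The Wronskian pairs opposite exponents, so it is nondegenerate on the central space. Summation by parts gives $[\Psi,\Psi]=\langle\Psi,\mathcal J\Psi\rangle$. By Cauchy–Schwarz, $\langle\Psi,\Psi\rangle$ is therefore positive definite. Multiply $\Psi$ by $\langle\Psi,\Psi\rangle^{-1/2}$, and then diagonalize the Wronskian by a measurable unitary change of basis, changing $U$ accordingly. We obtain

$$
\langle\Psi,\Psi\rangle=1,\qquad[\Psi,\Psi]=\mathsf v=\operatorname{diag}(v_j),\qquad U\mathsf v=\mathsf vU,
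$$

with constants $0<|v_j|\le2$.

*Step 2: approximate solutions.* These identities show that $\Psi\mathsf v-\mathcal J\Psi$ is orthogonal to every $\Psi K$, that is, to the kernel of $H-\mu$. It therefore lies in the closure of the range. For each $\delta>0$ there are stationary $X,R$ with

$$
(H-\mu)X=\Psi\mathsf v-\mathcal J\Psi+R,\qquad\|R\|\le\delta .
$$

Let $z=\mu+\zeta/L$, with $\zeta$ in a compact subset of the upper half-plane. Put $\mathsf k=\bar\zeta\,\mathsf v^{-1}$ and

$$
\psi_p=(\Psi_p+L^{-1}X_p\mathsf k)\,e^{i\mathsf kp/L}.
$$

Expanding the exponentials gives

$$
((H-\bar z)\psi)_p=L^{-1}R_p\mathsf k\,e^{i\mathsf kp/L}+O(L^{-2})\sum_{|p'-p|\le1}\big(\|\Psi_{p'}\|+\|X_{p'}\|\big). \tag{12}
$$

*Step 3: choice of origin.* Let $\Psi^{\rm s}$ and $\Psi^{\rm u}$ be measurable bases of the solutions at energy $\mu$ that decay exponentially at $+\infty$ and $-\infty$. Each has $N-r$ columns. Let $T(\theta)$ send $\vec u_0$ to the Wronskians of $u$ with $\Psi^{\rm s},\Psi,\Psi^{\rm u}$ at $p=0$. This matrix is invertible. Fix a set $\Theta$ of positive measure, independent of $\delta$, on which $\|T^{\pm1}\|\le C$.

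As $L\to\infty$ through the Fibonacci numbers, the following hold in measure in a phase $\theta'$.

1. $T(\theta'+L\omega)-T(\theta')\to0$, because $L\omega\to0$ modulo $2\pi$.
2. The averages of $\|\Psi_p\|^2,\|X_p\|^2,\|R_p\|^2$ over $0\le p\le L+1$, and over its last $\delta L$ points, tend to their means.
3. The solutions $\Psi^{\rm s}_p(\theta')$ and $\Psi^{\rm u}_{p-L}(\theta'+L\omega)$ have norm $o(\sqrt L)$ on this range. They tend to zero at its right and left ends, respectively.

Now let $\theta$ be arbitrary. The set
$$\{\theta+m\omega+t:\ 0\le m\le\delta L,\ |t|\le\delta/L\}$$
has measure at least $c\delta^2$ and equidistributes uniformly in $\theta$. For large $L$ it therefore meets $\Theta$ in a set of measure at least $c\delta^2$. We can thus choose $\theta'=\theta+m\omega+t\in\Theta$ at which the errors in 1–3 tend to zero.

Read the torus starting from ring $m+1$. This gives a chain $H'$ of length $L$ whose transfer matrix is conjugate to $M_L(z,\theta)$. Its potential differs from $W(\theta'+p\omega)$ by $O(\delta/L)$, except on the last $m$ rings, where the difference is $O(1/L)$. By (12) and property 2, the sequence $\psi$ constructed at $\theta'$ satisfies

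$$
\sqrt L\,\|(H'-\bar z)\psi\|\le C\sqrt\delta+o(1)
$$

on $1\le p\le L$. For the two solutions in property 3, the corresponding quantity is $o(1)$.

*Step 4: the eigenvalues of $M_L$.* Let $H'u=zu$, normalized by $|\vec u_0|^2+|\vec u_L|^2=1$. Applying (3) to the pair $(u,u)$ gives
$$\|u\|^2\le \frac{L}{2\operatorname{Im}\zeta}.$$
Write $T(\theta')\vec u_0=(x_1,x_2,x_3)$ and $T(\theta')\vec u_L=(x_1',x_2',x_3')$. Apply (3) to $u$ and each of $\Psi^{\rm s},\psi,\Psi^{\rm u}$. By Cauchy–Schwarz and Step 3,

$$
|x_1|+|x_2'-Sx_2|+|x_3'|\le C\sqrt\delta+o(1),\qquad S=U_L(\theta')\,e^{i\zeta\mathsf v^{-1}}.
$$

Let $\delta\to0$ slowly with $L$. The $2N\times4N$ matrix $(A_0\,|\,A_1)$, with
$$A_0=\operatorname{diag}(1,-S,0),\qquad A_1=\operatorname{diag}(0,1,1),$$
is then $o(1)$ on the graph of the transfer matrix in these coordinates. Subtract its product with the orthogonal projection onto the graph. The result $(A_0'\,|\,A_1')$ annihilates the graph, so

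$$
\det A_1'\;\det(w-M_L)=\det(A_0'+wA_1')=w^{N-r}\det(w-S)+o(1),
$$

coefficient by coefficient.

Consequently $N-r$ eigenvalues of $M_L$ tend to $0$, and $N-r$ tend to infinity. The others are

$$
w_j=e^{i(\kappa_j+\zeta/v_j)}+o(1),
$$

where $e^{i\kappa_j}$ are the eigenvalues of $U_L(\theta')$, diagonalized together with $\mathsf v$. By the Lemma exactly $N$ eigenvalues lie in the unit disc. Hence exactly $r$ velocities are positive.

Put $\zeta=a+it$ and $y=t/L$ in (6). The bound (5) supplies an integrable majorant in $t$. With $P(x)=\pi^{-1}\sum_{m\ge1}m^{-2}\cos mx$, we obtain

$$
L\big[\Omega(\mu+a/L,\varphi)-\bar\Omega(\mu+a/L)\big]=\sum_j|v_j|\,P(\varphi-\kappa_j-a/v_j)+o(1), \tag{13}
$$

uniformly in $\theta$, $\varphi$ and bounded $a$. Note that $P'=\operatorname{saw}$. Along any subsequence on which the $\kappa_j$ converge, concavity of $L\Omega-N\varphi^2$ allows differentiation of (13) in $L^1$. This proves (a).

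*Step 5: fixed particle number.* Replacing $\theta$ by $\theta+m\omega$, $0\le m<L$, changes $H_L$ by $O(1/L)$ after a cyclic relabelling. These phases are $C/L$-dense. Thus the eigenvalues for any two phases differ by $O(1/L)$.

Cutting the infinite stack into tori changes it by rank $O(N)$ per torus. The phase average of the counting function $\mathcal N_L(E)$ is therefore $L\nu(E)+O(N)$. Combining the two facts, for every $\theta$,

$$
L\nu(E-C/L)-C\le\mathcal N_L(E)\le L\nu(E+C/L)+C. \tag{14}
$$

Define
$$F_L(a,\varphi)=L[\Omega(\mu+a/L,\varphi)-\bar\Omega(\mu)]+aN_f .$$
Then $\max_aF_L$ equals $LE_g$ up to a constant, and $\partial_aF_L=N_f-\mathcal N_L(\mu+a/L)$. By (13) and (14), every sequence $(L,\theta_L)$ has a subsequence along which $F_L$ converges locally uniformly to

$$
F(a,\varphi)=F_0(a)+\sum_j|v_j|\,P(\varphi-\kappa_j-a/v_j).
$$

The derivative $\partial_aF$ is integer-valued, nonincreasing, and equal to $-\rho a+O(1)$. It drops by one across each line $a=v_j(\varphi-\kappa_j+2\pi m)$, $m\in\mathbb Z$. Counting these lines in a long interval of $a$ proves (9). In particular $\rho>0$, so the maximizers in $a$ stay bounded.

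Away from these lines, $\partial_aF$ is locally independent of $\varphi$, because $\sum_j\operatorname{sgn}v_j=0$. Its remaining jumps therefore lie on a discrete set of horizontal lines. Also, $\partial_\varphi F-D\varphi$ is locally constant away from the lines. On a large rectangle we can thus write

$$
F=\tfrac12D\varphi^2+c_0+c_1\varphi+m_0a+\sum_\ell\min(a_\ell(\varphi)-a,0).
$$

Here $m_0$ is an integer, and the $a_\ell$ are the finitely many lines that meet the rectangle, counted with multiplicity.

It follows that $\max_aF$ equals $\frac12D\varphi^2+c_0+c_1\varphi$ plus the sum of the $m_0$ lowest lines. Its derivative has slope $D$. It jumps down whenever an occupied line is replaced by one of smaller slope.

When $\varphi$ advances by $2\pi$, the set of levels and the Fermi level return to themselves, while each of the $r$ rising families moves up one step. At some crossing, therefore, a rising line is replaced by a horizontal or falling one. By (9), that jump is at least $\min_j|v_j|\ge1/(2\pi\rho)$. Concavity of $LE_g-N\varphi^2$ gives convergence of the derivatives, which proves (b). ∎

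We can now combine the three theorems.

**Corollary.** *For every $N\ge3$ and all sufficiently small $J_R/J$:*

*(a) There are a strength $\Delta$, two values of $\phi_P$ and an interval of fillings such that every filling in the interval is insulating at one flux, and almost every one is metallic at the other.*

*(b) There are a strength, a flux and an interval of fillings at which $I_T$ is exponentially small although a positive fraction of the occupied states belongs to the absolutely continuous spectrum.*

*Proof.* For $0<\phi_P<\phi_0/2$, the lowest ring level is $E_0$. As $\phi_P\to\phi_0/2$, $E_1-E_0\to0$, and exactly one term diverges in each of $J\sigma_0$ and $J\sigma_1$. We can therefore fix two fluxes with different values $\sigma_0,\sigma_0'$.

Choose $\epsilon_0\ne0$ in the spectrum of the critical AA chain with hopping $J_R$, and set
$$\log(\Delta/\Delta_*)=\tfrac12(\sigma_0+\sigma_0')\,\epsilon_0 .$$
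By (8), $\Lambda_0$ has opposite signs at the two fluxes when $E-E_0$ lies in a fixed neighborhood of $\epsilon_0$. As $J\to\infty$, $B$ tends to the critical AA transfer matrix. By Step 4 of Theorem 1, $\nu(E_0+\epsilon)$ then tends to the integrated density of states of that chain, at both fluxes. So a common interval of fillings has its Fermi levels in this neighborhood, and Theorem 1 gives (a).

For (b), take $\Delta=\Delta_*$ and a flux at which $\sigma_0\sigma_1\ne0$. The critical AA spectrum has points on both sides of zero. Each of the two lowest subbands therefore contains an interval of insulating fillings and a positive measure of metallic ones. Choose an insulating filling in the second subband and apply Theorem 2. ∎

Part (b) shows that the criterion of Ref. [9], which takes the largest threshold among the occupied states, fails for long stacks. It is enough for the states at the Fermi level to localize.

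## Conclusion

We have proved that the persistent current along the quasiperiodic helical lattice is exponentially small at insulating fillings and is a sawtooth of order $1/L$ at metallic ones. For weakly coupled rings, Eqs. (7) and (8) locate the boundary between the two, and the flux $\phi_P$ can carry the system across it at fixed filling.

The proofs of Theorems 2 and 3 use only that $W$ is a Hermitian trigonometric polynomial. They therefore also apply to the current around the rings as $N\to\infty$, provided that $L$, the twist $\varphi$ and the phase offsets between rings are held fixed.

The metallic law is proved along Fibonacci lengths, for which the potential nearly closes on itself. We have not treated critical fillings or the joint limit $N,L\to\infty$. For $J_R$ comparable to $J$, our results reduce the phase boundary to the zero set of $\lambda$ but do not compute that set.
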